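\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RT}{\mathrm{RT}}

\title{Holographic entanglement entropy beyond the sphere:\\ bounds for any CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the vacuum entanglement entropy of non-spherical regions from above and below in an arbitrary unitary CFT. The method compares a region with a cut of a light cone, for which the modular flow of a ball fixes the shape derivative exactly in terms of $C_T$. In three dimensions, we find that the holographic formula, with Newton's constant matched to $C_T$, gives the shape dependence of every smooth convex region within a universal factor, and the right-angle corner coefficient within $12\%$. In particular, $a(\theta)\le\frac{\pi^2}{3}C_T\,[1/\sin(\theta/2)-1]$, which answers a question of Bueno and Witczak-Krempa. In any $d\ge3$, we also bound the mutual information across a spherical shell by an area law with coefficient proportional to $C_T$. We use neither the replica trick nor any assumption about a bulk dual.
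\end{abstract}

\section{Introduction}

The Ryu--Takayanagi (RT) formula \cite{rt,hrt} expresses the entanglement entropy of a region $V$ as the area of a bulk extremal surface divided by $4G$. Casini, Huerta and Myers \cite{chm} derived it for a spherical entangling surface, by mapping the reduced state to a thermal state on hyperbolic space. Their argument avoids the replica trick and covers any covariant bulk theory. For example, in $d=3$ the entropy of a smooth region is
\be
S(V)=c_0\,\frac{\mathrm{length}(\partial V)}{\delta}-F(V)\,,
\label{Fdef}
\ee
and they showed that a disk has $F=F_0=-\log Z(S^3)$ in any CFT. In holographic theories this equals $2\pi a_3^*$, with $a_3^*$ a central charge. They left open the extension to other shapes.

Two kinds of extension have since been found. The first treats any shape, but assumes a classical bulk and a continuation in the replica index \cite{lm,dong}. The second treats any CFT, but only infinitesimal deformations of a sphere. Faulkner, Leigh and Parrikar \cite{flp} showed that at second order the shape dependence is fixed by the coefficient $C_T$ of the stress tensor two-point function, as found holographically in \cite{mezei}. At finite deformation no such equality holds \cite{miao,bwk}.

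Nevertheless, the RT formula works well for theories with no classical dual. A corner of opening angle $\theta$ contributes $-a(\theta)\log(L/\delta)$ to the entropy, and $a(\theta)/C_T$ is nearly the same for Einstein gravity, free fields and Wilson--Fisher fixed points \cite{bmw}. The known non-perturbative constraints are one-sided. Disks minimize $F$ \cite{disks}, and $a(\theta)$ is bounded below by a multiple of $C_T$ \cite{bwk}, as follows from the inequalities of \cite{ht,chl}. Whether $a(\theta)$ has an upper bound was posed as an open question in \cite{bwk}.

In this paper, we obtain two-sided bounds at finite deformation. For any unitary CFT in $d=3$ and $0<\theta\le\pi$,
\be
\frac{\pi^2C_T}{3}\,\log\frac1{\sin(\theta/2)}\ \le\ a(\theta)\ \le\ \frac{\pi^2C_T}{3}\left(\frac1{\sin(\theta/2)}-1\right).
\label{corner}
\ee
The left inequality is that of \cite{bwk}, and the right one is new. Next, let $\Delta F_\RT(V)$ be the value of $F(V)-F_0$ given by the RT formula with the same $C_T$. For every smooth convex region, we find
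\be
F(V)=F_0+\rho(V)\,\Delta F_\RT(V)\qquad{\rm with}\qquad \frac1{27}\le\rho(V)\le27\,.
\label{convex}
\ee
The result of \cite{chm} supplies the first term. For a deformation of the disk of size $\epsilon$, we show that $\rho=1+O(\epsilon^2)$, with a constant that does not depend on the theory. Finally, in any $d\ge3$, the mutual information between the regions $r<R_1$ and $r>R_2>R_1$ obeys
\be
I\ \le\ \bar k_d\,\Omega_{d-2}\,\frac{(R_1R_2)^{(d-2)/2}}{(R_2-R_1)^{d-2}}\,,\qquad
\bar k_d=\frac{4\pi^2\,\Omega_{d-3}\,C_T}{(d+1)\,d\,(d-2)^2}\,,
\label{shell}
\ee
where $\Omega_n$ is the area of the unit $n$-sphere and $\Omega_0=2$.

All of these follow from one inequality for the shape derivative of the entropy, which we derive in section \ref{cone}. It rests on strong subadditivity and on the published results listed in section \ref{ingr}. As in the entropic proof of the $F$-theorem \cite{fthm}, we also need a regularity assumption, which we state in section \ref{deriv}. The idea of comparing tangent regions comes from \cite{disks}, where the comparison is with an osculating disk and gives a sign. We compare instead with a cut of a light cone, which gives a magnitude.\footnote{Strong subadditivity has also recently been combined with a second-order shape variation to constrain interfaces in $d=2$ \cite{gkow}.} In section \ref{apps}, we apply the inequality to corners, strips and shells. In section \ref{holo}, we turn to smooth regions and the comparison with holography.

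\section{The light-cone story}\label{cone}

We consider the vacuum of a unitary CFT in $d\ge3$ dimensions, with
\be
ds^2=dx^+dx^-+dy^2\,,\qquad x^\pm=x\pm t\,,\qquad y\in R^{d-2}\,.
\ee
A region $V$ has boundary $\Sigma$, complement $W$ and causal development $\D(V)$. We write $B\subset V$ when $\D(B)\subset\D(V)$. We normalize $C_T$ as in \cite{flp}, so that a real scalar in $d=3$ has $C_T=3/(32\pi^2)$, and we set
\be
\kappa=\frac{2\pi^2C_T}{d+1}\,.
\ee

\subsection{Ingredients}\label{ingr}

We use the following properties of the vacuum entropy.
\begin{itemize}
\item[(a)] $S(V)=S(W)$. The cut-off enters through local integrals over $\Sigma$, and combinations of entropies in which these cancel are conformally invariant. In $d=3$, $F$ is conformally invariant.
\item[(b)] Strong subadditivity holds for regions on a common Cauchy surface, which may have null pieces.
\item[(c)] The regions bounded by the cuts $x^+=X^+(y)$ of the null plane $x^-=0$ all have the same entropy. This is the Markov property of \cite{ctt1,ctt2}.
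\item[(d)] Displace the boundary of the half space $x>0$ to $x^\pm=X^\pm(y)$. Up to contact terms, the second-order change in the entropy is \cite{flp}
\be
S^{(2)}=-\frac\kappa2\int d^{d-2}y\,d^{d-2}y'\;\frac{X^+(y)\,X^-(y')}{|y-y'|^{2d-2}}\,.
\label{flp}
\ee
The conformal image of this formula holds for smooth deformations of a sphere.
\end{itemize}

\subsection{Shape derivatives}\label{deriv}

Let $V$ lie in the slice $t=0$. Put a point $p\in\Sigma$ at the origin, with the inward normal along $x$. Let $N$ be the null hypersurface through $\Sigma$ whose generator at $p$ is $\partial_+$. Near $p$, its future part is the boundary of $\D(V)$. If $\Sigma$ is displaced along $N$ by $\delta X^+$, we write
\be
\delta S=(\textrm{local term})-\int_\Sigma P_+\,\delta X^+\,.
\label{Pdef}
\ee
We define $P_-$ in the same way with the other null normal. An inward spatial displacement $\xi$ has $\delta X^\pm=\xi$, and so it is governed by $P=P_++P_-$. We treat two cases.

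{\it Case I:} $d\ge3$, and near $p$ the surface is part of a sphere or a plane. The local term is then the variation of the entropy of the corresponding ball. After a conformal map, $N$ is the plane $x^-=0$ near $p$. By (c), the local term vanishes there, not only for $\Sigma$ but for any surface that is a cut of this plane near $p$. Thus $P_+$ is a difference of variations for two regions that agree near $p$, the second being bounded by a complete cut of the plane. By (a), it is finite and conformally covariant.

{\it Case II:} $d=3$, and $\Sigma$ is any curve that is smooth near $p$. The local term is the variation of the length in eq.~\eqref{Fdef}, so that $P_\pm=\delta F/\delta X^\pm$.

Our regularity assumption is as follows.
\begin{itemize}
\item[(e)] With local terms removed, the entropy is continuous under smooth limits and differentiable along the families of surfaces used below, to second order in (d). Further, displace a surface along $N$ by a function $f_\eta$ supported within a distance $\eta$ of $p$. Suppose that $f_\eta$ and its gradient vanish at $p$, and that its second derivatives are bounded uniformly in $\eta$. Then the change in $P_+(p)$ tends to zero with $\eta$.
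\end{itemize}
The last condition excludes derivatives of a delta function from the second variation along $N$. This is the structure used for the quantum null energy condition, where that variation consists of a delta function and an off-diagonal part \cite{qfc}. Note that a local term of the excluded kind would have a coefficient of boost weight two. In case I this is ruled out by (c). In case II it needs two powers of the curvature, and hence a positive power of the cut-off.

Now let $B\subset V$, and suppose first that the two boundaries coincide near $p$. Add to both regions the same small sliver $E$ along $N$. Strong subadditivity gives $S(V\cup E)-S(V)\le S(B\cup E)-S(B)$. The local terms cancel, and we obtain
\be
P_+(p;V)\le P_+(p;B)\,.
\label{mono}
\ee
The same holds if, near $p$, $\partial B$ is a different smooth cut of $N$ that touches $\Sigma$ at $p$. To see this, pull $\partial B$ back along $N$, within a distance $\eta$ of $p$, so that it coincides with $\Sigma$ within $\eta/2$. The new region is still contained in $V$, and so it obeys eq.~\eqref{mono}. The two cuts differ by $O(y^2)$, so (e) allows us to take $\eta\to0$.

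\subsection{Cuts of a light cone}\label{cuts}

Eq.~\eqref{mono} is useful when $P_+(p;B)$ is known. We now compute it when $\partial B$ lies on a light cone. The Markov property says that the derivative along the cone vanishes, but we need the derivative transverse to it.

Let $q$ be the point $x^+=0$, $x^-=\ell$, $y=0$. This is the past tip of the ball of diameter $\ell$ tangent to $\Sigma$ at $p$. Introduce
\be
\tilde x^-=\frac{x^-}{1-x^-/\ell}\,,\qquad u=\frac{y}{1-x^-/\ell}\,,\qquad \tilde x^+=x^+-\frac{y^2}{\ell-x^-}\,.
\label{map}
\ee
One finds $d\tilde x^+d\tilde x^-+du^2=(1-x^-/\ell)^{-2}\,ds^2$. This conformal map fixes $p$, has unit Jacobian there, and preserves the plane $x^-=0$. It sends the future light cone of $q$ to the plane $\tilde x^+=0$. Let $B$ be the part of the cone between $q$ and a smooth cut $\tilde x^-=X(u)$, where $X$ and its gradient vanish at $u=0$.

The cut $X=0$ is a round sphere, and the modular flow of its ball \cite{chm} is the boost $\tilde x^\mp\to\lambda^{\pm1}\tilde x^\mp$. This symmetry sends $X$ to $\lambda X$ and $\delta X^+$ to $\delta X^+/\lambda$. Hence eq.~\eqref{Pdef} gives
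\be
P_+[\lambda X]=\lambda\,P_+[X]\,.
\ee
It follows that $P_+[X]$ equals the derivative of $P_+[\lambda X]$ at $\lambda=0$, which is given by eq.~\eqref{flp}. That is, for a cut of any size,
\be
P_+(p;B)=\frac\kappa2\int d^{d-2}u\;\frac{X(u)}{|u|^{2d-2}}\,.
\label{exact}
\ee
This use of boosts is modelled on the derivation of (c) in \cite{ctt2}.

In case I, our cuts will have $X=0$ near $u=0$, and contact terms do not enter. In case II they will have $X=O(u^3)$. The quadratic part of $F$ is invariant under translations, boosts and dilatations, so its kernel in momentum space is a combination of $|k|^3$ and $k^3$. The first gives eq.~\eqref{exact} as a principal value. The second is a local parity-odd term, $\int X^+\partial_y^3X^-$. It changes sign under $x^+\leftrightarrow x^-$. We will use the same function $X$ for $P_+$ and $P_-$, so this term cancels in their sum and we omit it.

\subsection{Bounds for a general region}\label{general}

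The best choice of cut is simplest to describe after an inversion about $p$. Let $z=(z_x,z_\perp)$ be a point of the slice $t=0$, and put $\zeta=z/|z|^2$. Denote the images of $V$ and $W$ by $\hat V$ and $\hat W$. A translation of $\zeta$ is a conformal map that fixes $p$ with unit Jacobian, and so it leaves $P(p)$ unchanged. We use such a translation to make the curvature of $\Sigma$ vanish at $p$. The image of $\Sigma$ is then asymptotic to the plane $\zeta_x=0$, with $\hat V$ above it.

Choose any $b_+>\sup_{\hat W}\zeta_x$ and $b_-<\inf_{\hat V}\zeta_x$. For $v\in R^{d-2}$, define
\be
h_+(v)=\sup_{\zeta\in\hat W}\left[\zeta_x-\frac{|v-\zeta_\perp|^2}{b_+-\zeta_x}\right],\qquad
h_-(v)=\inf_{\zeta\in\hat V}\left[\zeta_x+\frac{|v-\zeta_\perp|^2}{\zeta_x-b_-}\right].
\label{hdef}
\ee
Our main inequality is
\be
\boxed{\ \kappa\int d^{d-2}v\;h_-(v)\ \le\ P(p)\ \le\ \kappa\int d^{d-2}v\;h_+(v)\ }
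\label{main}
\ee
In case I, $h_\pm$ have compact support. In case II, they fall off as $1/v$ and the integrals are principal values.

To derive the upper bound, take $\ell=1/b_+$ in eq.~\eqref{map}. The generator of the cone labelled by $u$ is
\be
(x^+,x^-,y)=\left(s\,u^2/\ell,\ \ell\,(1-s),\ s\,u\right),\qquad 1/s=1+\tilde x^-/\ell\,,
\ee
with $s=0$ at $q$. The squared interval between this point and $z\in W$ is
\be
|z|^2-\ell z_x+s\left[u^2(1-z_x/\ell)-2\,u\cdot z_\perp+\ell z_x\right].
\label{interval}
\ee
The first part equals $|z|^2(1-\zeta_x/b_+)$, which is positive for $z\ne p$. Hence the generator starts in $\D(V)$, and it stays there as long as eq.~\eqref{interval} is non-negative for all $z\in W$.\footnote{If $V$ is unbounded in this frame, a generator may reach null infinity first. We then continue it on the cylinder $R\times S^{d-1}$, where the condition on $\tilde x^-$ is unchanged.} Dividing by $s$, this condition becomes
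\be
\tilde x^-\ \ge\ \frac{u^2z_x-\ell\,(z_x^2+|u-z_\perp|^2)}{|z|^2-\ell z_x}
=u^2\left[\zeta_x-\frac{|v-\zeta_\perp|^2}{b_+-\zeta_x}\right],\qquad v=\frac{u}{u^2}\,.
\ee
Therefore the part of the cone inside $\D(V)$ is the region $B$ bounded by the cut
\be
X(u)=u^2\,h_+(u/u^2)\,.
\label{best}
\ee

This cut lies on the future boundary of $\D(V)$. Near $p$ it is thus a cut of $N$ touching $\Sigma$ at $p$. It is smooth there, since the cone crosses $N$ transversally. Away from $p$ it may have kinks, in which case we approximate $X$ from above by smooth functions. This only shrinks $B$. We may therefore combine eqs.~\eqref{mono}, \eqref{exact} and \eqref{best}. Since $d^{d-2}u/|u|^{2d-4}=d^{d-2}v$, the result is
\be
P_+(p;V)\le\frac\kappa2\int d^{d-2}v\;h_+(v)\,.
\ee
The future tip of the same ball and its past light cone give the same bound on $P_-$. Adding the two gives the upper bound in eq.~\eqref{main}. By (a), $P(p;W)=-P(p;V)$, and so the upper bound for $W$ is the lower bound for $V$.

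The functions \eqref{hdef} have a simple meaning. Hang a ball from the plane $\zeta_x=b_+$ at the position $v$, and inflate it until it meets $\hat W$. Its lowest point is then at height $h_+(v)$. Similarly, $h_-(v)$ is the highest point of the largest ball in $\hat W$ that stands on the plane $\zeta_x=b_-$ at $v$. In applications we let $b_\pm$ tend to their limiting values.

We will often use the following fact. Two balls of diameters $D_1$ and $D_2$, touching the same side of a plane at $v_1$ and $v_2$, have disjoint interiors exactly when
\be
|v_1-v_2|^2\ge D_1D_2\,.
\label{balls}
\ee
For example, let $\hat W$ be the union of the half space $\zeta_x\le0$ and a ball of diameter $D$ whose top is at height $H>0$. With $b_+\to H$, and $v$ measured from the axis of the ball, eq.~\eqref{balls} gives $h_+=\max(0,H-v^2/D)$. Hence
\be
P(p)\ \le\ \frac{2\kappa\,\Omega_{d-3}}{d(d-2)}\,H\,(HD)^{(d-2)/2}=(d-2)\,\bar k_d\,H\,(HD)^{(d-2)/2}\,,
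\label{oneball}
\ee
with $\bar k_d$ as in eq.~\eqref{shell}.

\section{Corners, strips and shells}\label{apps}

\subsection{Corners}

Let $V$ be a wedge of opening angle $\theta<\pi$ in $d=3$, and put $p$ on one edge at unit distance from the vertex. By scale invariance, $P=P(p)/r^2$ at distance $r$ along this edge. Turning the edge inwards by a small angle $\alpha$ is the displacement $\xi=\alpha r$. It changes the entropy by $-\alpha P(p)\log(L/\delta)$, and so $P(p)=-a'(\theta)$.

The complement is the union of the half plane $x\le0$ and a second half plane at distance $\sin\theta$ from $p$. The image of the latter is a disk of diameter $1/\sin\theta$, centred at height $\cos\theta/(2\sin\theta)$. Thus eq.~\eqref{oneball} applies with
\be
D=\frac1{\sin\theta}\,,\qquad H=\frac12\cot\frac\theta2\,,\qquad HD=\frac{1}{4\sin^2(\theta/2)}\,.
\ee
For the lower bound we take $b_-\to0$. The largest disk that stands on $\zeta_x=0$ inside this disk has diameter $h_-=H-v^2/(D-H)$, for $|v|<1/2$. Its integral is $2H/3$. Altogether,
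\be
\frac\kappa3\,\cot\frac\theta2\ \le\ -a'(\theta)\ \le\ \frac\kappa3\,\frac{\cos(\theta/2)}{\sin^2(\theta/2)}\,.
\label{aprime}
\ee
Integrating from $a(\pi)=0$, with $\kappa=\pi^2C_T/2$, gives eq.~\eqref{corner}. It is a check on eq.~\eqref{main} that its lower half reproduces exactly the bound of \cite{bwk}, which was found by a different route.

The two bounds agree at leading order in $\pi-\theta$. In the expansion $a=\sigma(\pi-\theta)^2+\sigma'(\pi-\theta)^4+\cdots$, they give $\sigma=\pi^2C_T/24$ and
\be
\frac{\pi^2}{576}\le\frac{\sigma'}{C_T}\le\frac{5\pi^2}{1152}\,.
\ee
Thus $\sigma'$ is confined by $C_T$, although it is not determined by the two- and three-point functions of the stress tensor \cite{bwk}.

\subsection{Strips}

A slab of width $w$, whose faces each have area $A$, has the finite entropy $-k\,A/w^{d-2}$. Hence $P=(d-2)\,k/w^{d-1}$. The half space beyond the far face inverts to a ball with $H=D=1/w$, and eq.~\eqref{oneball} gives
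\be
k\le\bar k_d\,.
\label{slab}
\ee
This is $k\le\frac{2\pi^2}{3}C_T$ in $d=3$, and $k\le\frac{\pi^3}{10}C_T$ in $d=4$.

In $d=3$ we can also bound $k$ from below, using a parallelogram with angles $\theta$ and $\pi-\theta$.\footnote{Rectangles were used in \cite{lmw} to relate the right-angle cusp of a line defect to its Casimir energy, there by means of reflection positivity.} Let its sides be $L_1$ and $L_2$, and let $-\Phi(L_1,L_2)$ be its entropy with the length term removed. The four corners give
\be
\Phi(\lambda L_1,\lambda L_2)=\Phi(L_1,L_2)+2\,[a(\theta)+a(\pi-\theta)]\log\lambda\,.
\ee
Further, $\Phi$ is symmetric in its arguments, because the CRT transformation acts on the slice $t=0$ as a reflection. Hence $\partial_1\Phi(1,1)=a(\theta)+a(\pi-\theta)$.

Strong subadditivity for overlapping parallelograms along one strip makes $\Phi(L_1,1)$ convex in $L_1$. Its slope tends to $k/\sin\theta$ at large $L_1$, since the strip has width $\sin\theta$. Therefore
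\be
k\ \ge\ \sin\theta\,[a(\theta)+a(\pi-\theta)]\ \ge\ \frac{2\kappa}{3}\,\sin\theta\,\log\frac{2}{\sin\theta}\,,
\ee
where the last step uses eq.~\eqref{corner}. Choosing $\sin\theta=2/e$ and combining with eq.~\eqref{slab}, we obtain
\be
\frac{2\pi^2}{3e}\ \le\ \frac{k}{C_T}\ \le\ \frac{2\pi^2}{3}\,.
\label{strip}
\ee

This improves the lower bound for sharp corners. In the inverted frame, the complement of the wedge contains a disk of diameter $H$ standing on $\zeta_x=0$. The wedge is thus contained in a conformal image of a strip of width $1/H$, with which it coincides near $p$. By eq.~\eqref{mono}, $-a'(\theta)\ge kH^2$. With $\gamma=\cot(\theta/2)$, eqs.~\eqref{aprime} and \eqref{strip} then give
\be
\frac\kappa3\,\gamma\,\max\left(1,\frac\gamma e\right)\ \le\ -a'(\theta)\ \le\ \frac\kappa3\,\gamma\,\sqrt{1+\gamma^2}\,.
\label{aprime2}
\ee
The ratio of the two sides never exceeds $\sqrt{1+e^2}<2.9$.

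\subsection{Shells}

Let $V$ be the shell $R_1<r<R_2$ in any $d\ge3$, with $p$ on the outer sphere. By (a), the mutual information across it is $I=S(r<R_1)+S(r<R_2)-S(V)$. The variation of $S(r<R_2)$ is precisely the local term in eq.~\eqref{Pdef}, and so
\be
-\frac{\partial I}{\partial R_2}=\Omega_{d-2}\,R_2^{d-2}\,P(p)\,.
\ee
The inversion sends the outer sphere to the plane $\zeta_x=1/(2R_2)$. It sends the inner ball to a ball that extends from $\zeta_x=1/(R_2+R_1)$ to $\zeta_x=1/(R_2-R_1)$. Measuring heights from the plane, we have
\be
H=\frac{R_2+R_1}{2R_2(R_2-R_1)}\,,\qquad HD=\frac{R_1}{R_2(R_2-R_1)^2}\,.
\ee
Eq.~\eqref{oneball} then becomes
\be
-\frac{\partial I}{\partial R_2}\ \le\ -\frac{\partial}{\partial R_2}\left[\bar k_d\,\Omega_{d-2}\,\frac{(R_1R_2)^{(d-2)/2}}{(R_2-R_1)^{d-2}}\right].
\ee
Both $I$ and the bracket vanish as $R_2\to\infty$, the former by clustering. Integrating gives eq.~\eqref{shell}.

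By conformal invariance and monotonicity of $I$, this bounds the mutual information of any two regions contained in disjoint balls. Earlier bounds of this kind involve the thermal partition function on $S^{d-1}$ \cite{thermal}. Eq.~\eqref{shell} needs only $C_T$, and it has the area-law scaling at short distance.

\section{The holographic story}\label{holo}

We now set $d=3$ and compare an arbitrary CFT with Einstein gravity, choosing the AdS scale so that $C_T=3L^2/(\pi^3G)$ is the same in both. Extremal areas satisfy the properties in section \ref{ingr} \cite{wall,ctt2,bhrt}, so our bounds apply to both theories. The width of each bound is therefore an error estimate for the RT formula.

\subsection{Polygons}

The universal term for a polygon is the sum of its corner coefficients, with $a(2\pi-\theta)=a(\theta)$. By eq.~\eqref{aprime2}, the RT formula gives this term within a factor of $2.9$, for every polygon and every CFT. For blunt corners the agreement is much closer, as table \ref{tab} shows. For a rectangle, the true coefficient lies between $0.93$ and $1.12$ times the holographic one. This accounts for most of the near-universality noticed in \cite{bmw}. The numerical estimates $a(\pi/2)/C_T=1.3(1)$ for the $O(1)$, $O(2)$ and $O(3)$ models, collected in \cite{bwk}, are consistent with the upper bound.

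\begin{table}[h]
\centering
\begin{tabular}{c|c|ccc|c}
 & lower bound & Einstein & Dirac & scalar & upper bound\\ \hline
$a(3\pi/4)/C_T$ & 0.260 & 0.264 & 0.264 & 0.265 & 0.271\\
$a(\pi/2)/C_T$ & 1.140 & 1.222 & 1.226 & 1.245 & 1.363\\
$k/C_T$ & 2.42 & 3.71 & 3.80 & 4.18 & 6.58
\end{tabular}
\caption{The bounds \eqref{corner} and \eqref{strip}, compared with the values quoted in \cite{bwk,disks}.}
\label{tab}
\end{table}

\subsection{Nearly round regions}

Any smooth simply connected region can be reached from a disk through a smooth family of curves. Integrating eq.~\eqref{main} along the family confines $(F(V)-F_0)/C_T$ to a finite interval that depends only on the geometry. We first show that this interval is narrow near the disk.

Suppose that the inverted curve is a graph, $\zeta_x=g(\zeta_\perp)$, and let $m=\sup g-\inf g$. A hanging disk first meets $\hat W$ on this graph. Hence, with $b_+\to\sup g$,
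\be
h_+(v)\ \le\ g_m(v)\equiv\sup_{v'}\left[g(v')-\frac{(v-v')^2}{m}\right].
\ee
This is the Hopf--Lax solution of $\partial_mg_m=(\partial_vg_m)^2/4$ with $g_0=g$. Its derivative $\partial_vg_m$ is an entropy solution of Burgers' equation, whose $L^2$ norm does not increase \cite{evans}. It follows that $\int(g_m-g)\,dv\le\frac m4\int g'^2\,dv$. The same argument applies to $h_-$, and eq.~\eqref{main} becomes
\be
\left|P(p)-\kappa\int g\,dv\right|\ \le\ \frac{\kappa\,m}{4}\int g'^2\,dv\,.
\label{graph}
\ee
The central value is the shape derivative in the extensive mutual information model \cite{emi}.

Let $V_\tau$, with $0\le\tau\le1$, run from a disk to $V$ with normal velocity $\xi$, and suppose that all of the inverted curves are graphs. Applying eq.~\eqref{graph} to both theories gives
\be
\left|F(V)-F_0-\Delta F_\RT(V)\right|\ \le\ \frac\kappa2\int_0^1d\tau\oint_{\partial V_\tau}|\xi|\;m\int g'^2\,dv\,.
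\label{near}
\ee
For example, take $r=1+\tau\epsilon f(\phi)$ with $f$ smooth and $\epsilon$ small. Up to a constant, $g$ is half the curvature of the circle tangent at $p$ that passes through a second point of the curve. This is a smooth function of the second point, and it is constant when $\epsilon=0$. Hence $m=O(\epsilon)$ and $g'=O(\epsilon)/(1+v^2)$. The right-hand side of eq.~\eqref{near} is then at most $C(f)\,C_T\,\epsilon^4$, where $C(f)$ does not depend on the CFT. If $f$ contains a harmonic of order two or more, $\Delta F_\RT$ is of order $C_T\,\epsilon^2$ \cite{mezei}, and so $\rho=1+O(\epsilon^2)$ uniformly over all theories.

\subsection{Convex regions}

To derive eq.~\eqref{convex}, we choose a path along which the two sides of eq.~\eqref{main} have the same sign and a bounded ratio. By continuity we may take $\partial V$ to be analytic, and hence strictly convex.

Let $V_r$ be the union of all disks of radius $r$ contained in $V$. This is a convex region. It is a disk when $r$ is the inradius, and it grows to $V$ as $r$ decreases. Its boundary consists of pieces of $\partial V$, which do not move, joined tangentially to finitely many arcs of radius $r$. The arcs move outwards with a normal velocity $\xi\ge0$, which vanishes linearly at their ends.

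Let $p$ be a point on one of these arcs, and let $U\subset V_r$ be the disk whose boundary contains the arc. We apply eq.~\eqref{main} to the exterior of $V_r$, for which the motion of the arc is an inward displacement. Translate and rescale $\zeta$ so that $U$ maps to $\zeta_x\le0$, and the point at infinity maps to $O=(1,0)$. The rescaling multiplies both integrals by the same factor.

Let $K$ be the image of $V_r$. Since $V_r$ lies on one side of its tangent at $p$, $K$ lies in $\zeta_x<1$. With $b_+=1$ and $b_-\to0$, we have
\be
h_+(v)=\sup_{\zeta\in K}\left[\zeta_x-\frac{(v-\zeta_\perp)^2}{1-\zeta_x}\right],
\label{hK}
\ee
while $h_-(v)$ is the diameter of the largest disk in $K$ that stands on $\zeta_x=0$ at $v$. Both functions are non-negative. We claim that
\be
\int h_+\,dv\ \le\ 27\int h_-\,dv\,.
\label{claim}
\ee

Take a point $(\beta,v_0)\in K$ with $0<\beta<1$. In the original frame, it lies on two lines tangent to $U$. Their images are circles through $O$ and $(\beta,v_0)$, which touch the line $\zeta_x=0$ at points $w_1<v_0<w_2$. Passing through $O$ fixes their diameters to be $D_i=1+w_i^2$. Passing through $(\beta,v_0)$ requires
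\be
(w_i-v_0)^2=\beta\,(D_i-\beta)\ \ge\ \beta\,(1-\beta)\,.
\label{roots}
\ee
The equality is a quadratic equation for $w_i$. Eliminating $v_0$ between the sum and the product of its roots gives
\be
\beta=\frac{(w_2-w_1)^2}{4+(w_1+w_2)^2}\,.
\label{beta}
\ee

By convexity, $K$ contains the curvilinear triangle bounded by the segment $[w_1,w_2]$ and the two circles. Eq.~\eqref{balls} then implies
\be
h_-(v)\ \ge\ \min_{i=1,2}\frac{(v-w_i)^2}{D_i}\qquad{\rm for}\ w_1<v<w_2\,.
\label{tent}
\ee
Using eq.~\eqref{beta}, the maximum of the right-hand side on this interval is
\be
\frac{(w_2-w_1)^2}{(\sqrt{D_1}+\sqrt{D_2})^2}\ \ge\ \frac{(w_2-w_1)^2}{2D_1+2D_2}=\frac{\beta}{1+\beta}\ \ge\ \frac\beta2\,.
\ee
The right-hand side of eq.~\eqref{tent} exceeds $4/9$ of its maximum on a subinterval of length $(w_2-w_1)/3$. Hence $h_-\ge2\beta/9$ on one third of $(w_1,w_2)$.

Now suppose that $h_+(v)>s>0$. By eq.~\eqref{hK}, there is a point $(\beta,v_0)\in K$ with $\beta>s$ and $(v-v_0)^2<\beta(1-\beta)$. By eq.~\eqref{roots}, $v$ lies in the corresponding interval $(w_1,w_2)$. The set $\{h_+>s\}$ is therefore covered by open intervals, on one third of each of which $h_->2s/9$.

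Any compact subset of this set has a finite subcover that splits into two families of disjoint intervals. One of the families has total length at least half the measure of the subset. Hence
\be
\big|\{h_+>s\}\big|\ \le\ 6\,\big|\{h_->2s/9\}\big|\,.
\ee
Integrating over $s$ gives eq.~\eqref{claim}.

It remains to integrate along the path. At a distance $\eta$ from the end of an arc, $h_\pm$ are bounded and supported in $|v|\lesssim1/\eta$. Thus $P=O(1/\eta)$ while $\xi=O(\eta)$, and the integrals converge at the junctions. Restoring the scale of $\zeta$, define the purely geometric quantity
\be
\mathcal G(V)=\int dr\int_{\rm arcs}\xi\int h_-\,dv\,.
\ee
Eqs.~\eqref{main} and \eqref{claim} give
\be
\kappa\,\mathcal G(V)\ \le\ F(V)-F_0\ \le\ 27\,\kappa\,\mathcal G(V)\,.
\ee
The same inequalities hold for $\Delta F_\RT(V)$, and eq.~\eqref{convex} follows. By conformal invariance, it also holds for every M\"obius image of a convex region.

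\section{Discussion}

The derivation in \cite{chm} relies on the geometric modular flow of a ball. We have used the same flow to fix the transverse shape derivative of every cut of a light cone. Strong subadditivity then carries this information to regions that have no symmetry at all. The outcome is necessarily a bound, since free fields and Einstein gravity with equal $C_T$ have different entropies. It applies to any bulk theory with a unitary dual, whatever its higher-curvature couplings, and to CFT's with no classical dual.

The results have several limitations. We have not tried to optimize the factor of 27, and we do not know whether a universal factor exists for all simply connected regions. For those, we have only the shape-dependent bounds obtained from eq.~\eqref{main}. No universal factor can exist for the mutual information, which vanishes at finite separation in classical gravity but not for free fields.

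In $d\ge4$, our argument needs a surface that is locally round at the point being moved. Otherwise, the divergent local terms for the region and the cut need not cancel. Also, eq.~\eqref{shell} is weak at long distance. For two balls at a large separation $L$, it decays as $L^{-(d-2)}$, whereas the mutual information decays at least as fast as $L^{-2(d-2)}$ \cite{ctt3}.

Finally, it was conjectured in \cite{conf} that $F(V)/F_0$ is largest for the free scalar, for every region $V$. We do not prove this. However, our bounds show that, for each smooth simply connected $V$, this ratio is bounded over all CFT's provided that the single number $C_T/F_0$ is. The latter has recently been bounded for theories that obey a family of holographic entropy inequalities \cite{grimaldi}. A bound from unitarity alone remains to be found.

\end{document}
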